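\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof}{\vspace{3pt}\textsc{Proof:}\quad }
                       {\hfill \hbox{q.e.d.}\vspace{3pt}}

\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\Y{{\mathcal Y}}
\def\sub{\subseteq}
\def\overlap{\,\between\,}
\def\NID{\mathrm{NID}}
\def\ZFp{\mathrm{ZF}^+}
\def\TT{\mathbf{T}}
\def\below{{\Downarrow}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{Elementary non-deterministic inductive definitions\\ do not yield finitary ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove van den Berg's conjecture that, in constructive set theory, the elementary principle of non-deterministic inductive definitions does not imply the finitary one. The separation persists in the presence of regular extension, multiple choice, relation reflection and countable choice. The proof forces with the greatest closure operator compatible with an interior operator on a dense order.
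\end{abstract}

\bigskip

In Aczel's set theory CZF, the prime ideals of a ring, the bisimulations between two graphs and the points of a formal space are at first only classes. One would like to have a \emph{set} of them from which all the others are obtained as unions. Van den Berg's principle NID of \emph{non-deterministic inductive definitions} \cite{vdb} provides such a set for every class of subsets $Z$ defined by rules of the form ``if $a\sub Z$, then some element of $b$ is in $Z$''. Most applications use one of two fragments: the \emph{elementary} principle $\NID_1$, in which $a$ is a singleton, and the \emph{finitary} principle $\NID_f$, in which $a$ is finitely enumerable.

The finitary principle is equivalent to the set generation axiom of Aczel, Ishihara, Nemoto and Sangu, and it follows from relativized dependent choice \cite{ains,vdb}. Van den Berg conjectured that it does not follow from the elementary one \cite[section 8]{vdb}. Hirata, Ishihara, Kawai and Nemoto \cite{hikn} showed that premises with two elements already give all of $\NID_f$, and found equivalents of both principles in constructive topology. They left the relation between the two open.

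We prove the conjecture, assuming that ZF is consistent. In fact $\NID_1$ does not imply $\NID_f$ even if CZF is strengthened by the regular extension axiom, the axiom of multiple choice, the relation reflection scheme and countable choice. Here countable choice cannot be replaced by dependent choice. Over the same theory, we also separate finitary from countable premises, and countable from arbitrary ones.

Our forcing can be described through the Galois connection of Ciraulo and Sambin \cite{cs}. It assigns to each interior operator the greatest closure operator compatible with it; compatibility means that the fixed points of the former \emph{split} the latter. We force with the frame of such a closure operator on a dense order. Splitting subsets are enough to find an old closed subset inside each new one, as long as the rules have one premise. For two premises the splitting subsets would have to be directed, that is, to be points. When dependent choice fails, the frame can be chosen to have no points at all.

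To turn this into an independence proof, we place the ground universe below its extension as the first of two stages. This is a variant of the Kleene slash \cite{friedman}. Models whose universe grows from stage to stage were used for other independence results around CZF by Lubarsky \cite{lubarsky} and by Lubarsky and Rathjen \cite{lr}. Frames built from orders with interpolation go back to Raney \cite{raney}; see also \cite{vickers}.

In section \ref{sec rules} we fix the principles and the theories. Section \ref{sec dense} introduces the saturation of a dense order and constructs an order whose frame has no points. Section \ref{sec forcing} studies forcing with such frames, and section \ref{sec stages} describes the two-stage interpretation. The separations are derived in section \ref{sec separation}.

\section{Rules and generating sets}\label{sec rules}

We refer to \cite{ar} for CZF and for its impredicative extension IZF, which we take with Collection. As in \cite{cs}, $U\overlap V$ means that $U\cap V$ is inhabited.

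\begin{definition}
A \emph{rule} on a set $S$ is a pair $(a,b)$ of subsets of $S$; we call $a$ its \emph{premise}. Given a set $R$ of rules, $Z\sub S$ is \emph{$R$-closed} if
$$a\sub Z\quad\Longrightarrow\quad b\overlap Z$$
for all $(a,b)\in R$. A set $G$ of $R$-closed subsets is \emph{generating} if, whenever $Z$ is $R$-closed and $s\in Z$, there is $T\in G$ with $s\in T\sub Z$.
\end{definition}

NID states that every set of rules has a generating set. Its restrictions to \emph{elementary}, \emph{finitary} and \emph{countable} rules are written $\NID_1$, $\NID_f$ and $\NID_\omega$. In these, each premise is respectively a singleton, an image of a natural number, and an image of a detachable subset of $\omega$. Clearly
$$\NID\ \Longrightarrow\ \NID_\omega\ \Longrightarrow\ \NID_f\ \Longrightarrow\ \NID_1\,.$$
IZF proves NID, since there all $R$-closed subsets form a set. Over the other axioms of CZF, $\NID_1$ implies Fullness \cite[section 3]{vdb}, which is equivalent to Subset Collection \cite{ar}.\footnote{In the terminology of \cite[section 5]{cs}, the subsets closed under elementary rules are those that split an axiom-set. So $\NID_1$ says that the reduction generated by any axiom-set is representable.}

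We call \emph{support} of $R$ the class of those $s\in S$ which lie in some $R$-closed subset. If $G$ is generating, the support is the set $\bigcup G$.

\subsection{The constructive theory}

We consider the following additional axioms.
\begin{itemize}
\item REA: every set is included in a regular set. An inhabited transitive set $A$ is \emph{regular} if, for each $a\in A$ and each total relation $r$ from $a$ to $A$, there is $b\in A$ with $(\forall x\in a)(\exists y\in b)\,x\,r\,y$ and $(\forall y\in b)(\exists x\in a)\,x\,r\,y$.
\item AMC: every set belongs to a collection family. A set $\Y$ is a \emph{collection family} if, for each surjection $f:E\to Y$ with $Y\in\Y$, there are $Y'\in\Y$ and $g:Y'\to E$ such that $fg$ is surjective. This is the strong form of \cite{mp}; it implies the form used in \cite{bm,vdb}.
\item RRS: if $\theta$ and $\varphi$ are formulas such that
\begin{equation}\label{eq serial}
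\forall x\,\big(\theta(x)\to\exists y\,(\theta(y)\wedge\varphi(x,y))\big),
\end{equation}
then every subset of the class $\theta$ is included in a subset $b$ of $\theta$ with $(\forall x\in b)(\exists y\in b)\,\varphi(x,y)$.
\item RDC: under (\ref{eq serial}), every $x_0$ in $\theta$ starts a sequence $(x_n)_{n\in\omega}$ in $\theta$ with $\varphi(x_n,x_{n+1})$ for all $n$. Its restriction to sets is DC.
\item $\mathrm{AC}_\omega$: if $(\forall n\in\omega)\exists y\,\varphi(n,y)$, then $(\forall n\in\omega)\,\varphi(n,f(n))$ for some function $f$.
\end{itemize}
We put
$$\TT\quad\stackrel{def}{=}\quad\mathrm{CZF}+\mathrm{REA}+\mathrm{AMC}+\mathrm{RRS}+\mathrm{AC}_\omega\,.$$

Three known facts will be used. First, ZF proves RRS, and RDC is equivalent to $\mathrm{RRS}+\mathrm{DC}$ over CZF \cite{rrs}. Second, $\mathrm{CZF}+\mathrm{RDC}$ proves $\NID_f$ \cite{ains,vdb}. Third, $\mathrm{IZF}+\mathrm{AMC}$ proves REA \cite{mp}.\footnote{Let $t$ be transitive and inhabited. A union of collection families is one, so some collection family $\Y$ includes $t$. Let $W$ be the W-type of trees $\sup(Y,h)$ with $Y\in\Y$ and $h:Y\to W$. Put $v(\sup(Y,h))=\{v(h(y))\mid y\in Y\}$, and let $A$ be the range of $v$. If $a$ is an image of a member of $\Y$ and $r$ is total from $a$ to $A$, the defining property of $\Y$ gives a tree whose value is the required $b$. This gives regularity. Applied to identity relations, it also gives $t\sub A$ by $\in$-induction.}

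\subsection{The classical theory}

Our constructions take place in $\ZFp\stackrel{def}{=}\mathrm{ZF}+\mathrm{AC}_\omega+\mathrm{SVC}$. Here SVC is Blass's axiom of \emph{small violations of choice}: there is a set $X$ such that every set is an image of $X\times\eta$ for some ordinal $\eta$. It holds in ZFC, and in every symmetric extension of a model of ZFC by a set of forcing conditions \cite{blass}. Jensen constructed such an extension in which $\mathrm{AC}_\omega$ holds and DC fails \cite{jensen}; see \cite{fgk} for an exposition. Hence:
\begin{equation}\label{eq jensen}
\textrm{if ZF is consistent, then so is }\ZFp+\neg\mathrm{DC}.
\end{equation}

SVC is known to imply AMC \cite{rathjen}. We need the following form of this fact.

\begin{lemma}\label{lemma family}
In $\ZFp$, for all sets $a$ and $P$ there is a set $\Y$ with $a\in\Y$ such that, for every $Y\in\Y$:
\begin{enumerate}
\item every subset of $Y\times P$ belongs to $\Y$;
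\item if $(\forall y\in Y)\exists w\,\varphi(y,w)$, then there are $K\in\Y$, a surjection $\pi:K\to Y$ and a family $(w_k)_{k\in K}$ with $\varphi(\pi(k),w_k)$ for all $k\in K$.
\end{enumerate}
In particular, $\Y$ is a collection family.
\end{lemma}
\begin{proof}
Let $X$ witness SVC. Put $a_0=a$, $a_{n+1}=a_n\times(X\cup P)$ and $\Y=\bigcup_n Pow(a_n)$. Item 1 is clear. For item 2, collect witnesses for all $y\in Y$ in a set $E$ and take a surjection $h:X\times\eta\to E$. Let $K$ consist of the pairs $(y,x)\in Y\times X$ such that $\varphi(y,h(x,\xi))$ for some $\xi<\eta$. Put $\pi(y,x)=y$ and $w_{(y,x)}=h(x,\xi)$ for the least such $\xi$.
\end{proof}

So $\ZFp$ proves every axiom of $\TT$.

\section{The saturation of a dense order}\label{sec dense}

In this section we work in ZF.

\begin{definition}
A \emph{dense order} is a partially ordered set $P$ with a least element $0$ and no maximal element, such that $p<q$ implies $p<r<q$ for some $r$.
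\end{definition}
We write $\below q=\{p\mid p<q\}$ and $[p,q)=\{r\mid p\leq r<q\}$.

A \emph{saturation} is a monotone, idempotent and expansive operator on subsets; a \emph{reduction} is a monotone, idempotent and contractive one. A saturation $\A$ and a reduction $\J$ are \emph{compatible} if $\A U\overlap\J W$ implies $U\overlap\J W$. On a dense order we consider the reduction
$$\J W\ \stackrel{def}{=}\ \bigcup\{\below q\mid\below q\sub W\}\,.$$
By \cite[section 5.1]{cs}, the greatest saturation compatible with $\J$ is given by
\begin{equation}\label{eq def A}
p\in\A U\quad\Longleftrightarrow\quad(\forall q>p)\ \ U\overlap\below q\,.
\end{equation}
Let $H$ be the set of fixed points of $\A$.

\begin{lemma}\label{lemma frame}
$H$ is a frame of upward closed subsets of $P$, with bottom $\emptyset$ and top $P$. Its meets and implications are those of the frame of all upward closed subsets. Moreover, for all $U$ and $U_i$ in $H$:
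\begin{enumerate}
\item $p\in U$ if and only if $q\in U$ for all $q>p$;
\item $p\in\bigvee_iU_i$ if and only if each $q>p$ belongs to some $U_i$;
\item if $[p,q)\overlap\bigvee_iU_i$, then $[p,q)\overlap U_i$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq def A}), each $\A U$ is upward closed. If $U$ is upward closed, density gives $\A U=\{p\mid(\forall q>p)\,q\in U\}$. So $\A$ preserves intersections of upward closed subsets, and hence it is a nucleus on their frame. This gives the description of $H$ and items 1 and 2. We have $\A\emptyset=\emptyset$ because no element is maximal.

For item 3, let $r\in[p,q)$ belong to the join and take $r<r'<q$. By item 2, $r'$ belongs to some $U_i$.
\end{proof}

Item 3 is compatibility between $\A$ and $\J$, read above the element $p$. It says that overlapping with $[p,q)$ respects joins. It need not respect binary meets.

\subsection{The rules of a dense order}

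For $a\sub P$, let $a^+$ be the set of those $y$ which lie strictly above some upper bound of $a$. We consider two sets of rules on $P$:
$$R_{all}\stackrel{def}{=}\{(a,a^+)\mid a\sub P\},\qquad
R_{fin}\stackrel{def}{=}\{(a,a^+)\mid a\sub P\textrm{ has at most two elements}\}.$$
A subset is $R_{fin}$-closed precisely when it is inhabited and contains a strict upper bound of any two of its elements. (For sufficiency, take such a bound and then a further element above it.)

\begin{lemma}\label{lemma rules}
No subset of $P$ is $R_{all}$-closed. On the other hand, for every $a\sub P$,
$$\bigcap_{x\in a}\A\{x\}\ \sub\ \bigvee_{y\in a^+}\A\{y\}\,.$$
\end{lemma}
\begin{proof}
An $R_{all}$-closed $Z$ would overlap $Z^+$, and so it would have an element strictly above itself.

Let $p$ belong to the intersection and let $q>p$. Take $p<r<q$. By (\ref{eq def A}), $x<r$ for all $x\in a$. So $q\in a^+$, and of course $q\in\A\{q\}$. Now apply item 2 of lemma \ref{lemma frame}.
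\end{proof}

By this inclusion, a point of $H$, that is, a completely prime filter $F$, gives the $R_{fin}$-closed subset $\{x\mid\A\{x\}\in F\}$. So the next proposition provides a frame $H$ without points whenever DC fails.

\begin{proposition}\label{prop DC}
DC holds if and only if every dense order has an $R_{fin}$-closed subset.
\end{proposition}
\begin{proof}
Under DC there is a strictly increasing sequence, and its range is $R_{fin}$-closed.

Suppose that DC fails. Then there is an inhabited tree $\mathcal T$ of finite sequences in which every node has a proper extension, but which has no infinite branch. The \emph{level} of a dyadic rational $d\in[0,1)$ is the least $n$ such that $2^nd$ is an integer. For $d<d'$, let $k(d,d')$ be the least level of a dyadic rational in the closed interval $[d,d']$. It is at most the level of either endpoint.

Let $P$ consist of the pairs $(t,d)$ where $t\in\mathcal T$, $d\in[0,1)$ is dyadic, and the length $|t|$ equals the level of $d$. Put
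$$(t,d)<(t',d')\quad\stackrel{def}{\Longleftrightarrow}\quad d<d'\ \textrm{ and }\ t,t'\textrm{ share their first }k(d,d')\textrm{ terms}.$$
This is transitive because $k(d,d'')=\min(k(d,d'),k(d',d''))$ for $d<d'<d''$. The least element is $(\langle\rangle,0)$. Note that the condition on $t$ and $t'$ is automatic if one of them extends the other. Every open interval contains dyadics of arbitrarily high level, and every node has extensions of all greater lengths. So no element is maximal.

To check density, let $(t,d)<(t',d')$ and let $c\in[d,d']$ have level $k=k(d,d')$.
\begin{itemize}
\item If $c=d$, then $k=|t|$, so $t'$ extends $t$. Take $d''\in(d,d')$ of level greater than $|t'|$, and an extension $t''$ of $t'$ of that length.
\item If $c>d$, take $d''\in(d,c)$ of level greater than $|t|$, and an extension $t''$ of $t$ of that length. Then $k(d'',d')=k$, and $t''$ shares its first $k$ terms with $t$, hence with $t'$.
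\end{itemize}
In both cases $(t,d)<(t'',d'')<(t',d')$.

Finally, suppose that $Z$ is $R_{fin}$-closed. Let $\rho$ be the supremum of the second coordinates of its elements; it is positive and not attained. Let $c_n$ be the largest dyadic of level at most $n$ in $[0,\rho)$, and put $Z_n=\{(t,d)\in Z\mid d>c_n\}$. The sets $Z_n$ are inhabited and decreasing. All dyadics in $(c_n,\rho)$ have level greater than $n$. So the sequences of two comparable elements of $Z_n$ share their first $n$ terms. Any two elements of $Z_n$ have an upper bound in $Z_n$. Hence all sequences occurring in $Z_n$ have the same initial segment $t_n$ of length $n$. The nodes $t_n$ form an infinite branch of $\mathcal T$, a contradiction.
\end{proof}

\section{Forcing with a dense order}\label{sec forcing}

From now on we work in $\ZFp$. We fix a dense order $P$, with frame $H$, and let $V^H$ be the Heyting-valued universe over $H$. It validates intuitionistic logic and the axioms of IZF \cite{grayson}. We write $p\Vdash\varphi$ for $p\in\val\varphi$. We say that $\varphi$ is \emph{forced} if $0\Vdash\varphi$, that is, if $\val\varphi=P$.

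Conjunctions and universal quantifiers are interpreted by intersections. By lemma \ref{lemma frame},
\begin{align}
p\Vdash\varphi\quad&\Longleftrightarrow\quad q\Vdash\varphi\textrm{ for all }q>p,\label{eq local}\\
p\Vdash\varphi\to\psi\quad&\Longleftrightarrow\quad\textrm{each }q\geq p\textrm{ which forces }\varphi\textrm{ forces }\psi,\nonumber\\
p\Vdash\exists x\,\varphi(x)\quad&\Longleftrightarrow\quad\textrm{for each }q>p\textrm{ there is a name }w\textrm{ with }q\Vdash\varphi(w).\label{eq exists}
\end{align}

We use three standard properties of the canonical names $\check a$ of ground sets. A quantifier bounded by $\check a$ may be restricted to the names $\check x$ with $x\in a$. A bounded formula about canonical names has value $P$ if it is true and $\emptyset$ otherwise, because $\{\emptyset,P\}$ is closed under all the operations of $H$. Finally, every family of names $(w_k)_{k\in K}$ gives a name which is forced to be a function on $\check K$ sending each $\check k$ to $w_k$.

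\subsection{Closed subsets in the extension}

We call $P$ \emph{locally $\sigma$-directed} if, for each $q>0$, every countable subset of $\below q$ has an upper bound in $\below q$.

\begin{proposition}\label{prop generating}
Let $R$ be a set of rules on $S$, and let $G$ be the set of all $R$-closed subsets. Suppose either that the rules are elementary, or that they are countable and $P$ is locally $\sigma$-directed. Then it is forced that $\check G$ is a generating set for $\check R$.
\end{proposition}
\begin{proof}
The elements of $\check G$ are forced to be $\check R$-closed, since this is a bounded statement. Let $s\in S$, and suppose that $p$ forces that $z$ is an $\check R$-closed subset of $\check S$ containing $\check s$. Fix $q>p$ and put
$$T\ \stackrel{def}{=}\ \{t\in S\mid\ [p,q)\overlap\val{\check t\in z}\,\}\,.$$
Then $s\in T$ and $q\Vdash\check T\sub z$.

We claim that $T$ is $R$-closed. Let $(a,b)\in R$ with $a\sub T$. Some $r\in[p,q)$ forces $\check a\sub z$. If $a$ is a singleton, this is the definition of $T$. In the other case, use $\mathrm{AC}_\omega$ to choose a condition in $[p,q)\cap\val{\check t\in z}$ for each $t\in a$, and let $r<q$ bound these conditions and $p$.

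Since $r\geq p$, it forces $z$ to be closed, and so $r\in\bigvee_{t\in b}\val{\check t\in z}$. By item 3 of lemma \ref{lemma frame}, some $t\in b$ belongs to $T$. This proves the claim.

Thus every $q>p$ forces $(\exists T\in\check G)(\check s\in T\sub z)$. By (\ref{eq local}), so does $p$.
\end{proof}

For other kinds of rules, closed subsets can appear where there were none.

\begin{proposition}\label{prop generic}
There is a name $I$ which is forced to contain $\check 0$ and to be closed under $\check R_{all}$, hence also under $\check R_{fin}$.
\end{proposition}
\begin{proof}
Let $I$ assign the value $\A\{x\}$ to $\check x$, for $x\in P$. Then $\val{\check x\in I}=\A\{x\}$, and $0\in\A\{0\}$. The inclusion in lemma \ref{lemma rules} says that $I$ is forced to be closed under the rule $(a,a^+)$.
\end{proof}

\subsection{The additional axioms}

\begin{lemma}\label{lemma persistence}
If $A$ is regular, then $\check A$ is forced to be regular. If $\Y$ is as in lemma \ref{lemma family}, then $\check\Y$ is forced to be a collection family.
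\end{lemma}
\begin{proof}
Let $a\in A$, let $p$ force that $r$ is a total relation from $\check a$ to $\check A$, and fix $q>p$. The relation $\{(x,y)\in a\times A\mid q\Vdash\check x\,r\,\check y\}$ is total. Regularity of $A$ gives a set $b\in A$ for it, and $q$ forces that $\check b$ is as required for $r$.

Let $Y\in\Y$, let $p$ force that $f:e\to\check Y$ is surjective, and fix $q>p$. By (\ref{eq exists}), for each $y\in Y$ there is a name $w$ with $q\Vdash w\in e\wedge f(w)=\check y$. Item 2 of lemma \ref{lemma family} gives $K\in\Y$ and a family $(w_k)_{k\in K}$ of such names which covers all $y\in Y$. Then $q$ forces that $\check k\mapsto w_k$ maps $\check K$ into $e$ and that its composite with $f$ is surjective.

In both cases we conclude by (\ref{eq local}).
\end{proof}

\begin{proposition}\label{prop upper}
All axioms of $\TT+\NID$ are forced. If DC holds, then RDC is forced as well.
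\end{proposition}
\begin{proof}
CZF and NID follow from IZF, and REA will follow from AMC.

\emph{AMC.} Given a name $u$, take $\Y$ as in lemma \ref{lemma family} with $\mathrm{dom}(u)\in\Y$. In $V^H$, let $\mathcal Z$ be the set of all subsets of members of $\check\Y$. We show that $\mathcal Z$ is forced to be a collection family.

Let $Y\in\Y$, and let $p$ force that $z\sub\check Y$ and that $f:e\to z$ is surjective. The set
$$D\ =\ \{(y,r)\in Y\times P\mid r\geq p\textrm{ and }r\Vdash w\in e\wedge f(w)=\check y\textrm{ for some name }w\}$$
belongs to $\Y$. So there are $K\in\Y$, a surjection $k\mapsto(y_k,r_k)$ from $K$ onto $D$, and names $w_k$ with $r_k\Vdash w_k\in e\wedge f(w_k)=\check y_k$. Let $z'$ name the subset of $\check K$ with $\val{\check k\in z'}=\A\{r_k\}$. Then $p$ forces that $\check k\mapsto w_k$ maps $z'$ into $e$. If $p'\geq p$ forces $\check y\in z$, then $(y,r)\in D$ for every $r>p'$, by (\ref{eq exists}). Hence $p$ forces the composite with $f$ to be surjective, as required.

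The function $\check w\mapsto w$, for $w\in\mathrm{dom}(u)$, exhibits $u$ as the image of a member of $\mathcal Z$. Any surjection onto $u$ can be pulled back to that member. So $\mathcal Z\cup\{u\}$ is forced to be a collection family.

\emph{RRS} (see also \cite{rrs}). Let $u$ be a name. By Collection, iterated $\omega$ times on ranks, there is a set of names $N\supseteq\mathrm{dom}(u)$ with the following property: for $w\in N$ and $r\in P$, if $r\Vdash\theta(w')\wedge\varphi(w,w')$ for some name $w'$, then this holds for some $w'\in N$. Let $b$ assign $\val{\theta(w)}$ to each $w\in N$. Suppose that $p$ forces (\ref{eq serial}) and $u\sub\theta$. Then it forces $u\sub b\sub\theta$ and, by (\ref{eq exists}), $(\forall x\in b)(\exists y\in b)\,\varphi(x,y)$.

\emph{Countable choice.} Let $p\Vdash(\forall n\in\omega)\exists y\,\varphi(n,y)$ and fix $q>p$. By (\ref{eq exists}), Collection and $\mathrm{AC}_\omega$, there are names $w_n$ with $q\Vdash\varphi(\check n,w_n)$. So $q$ forces the conclusion, and (\ref{eq local}) applies.

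\emph{RDC.} If DC holds, then so does RDC. Let $p$ force (\ref{eq serial}) and $\theta(w_0)$, and fix $q>p$. By density, (\ref{eq exists}) and RDC, there are conditions $p=p_0<p_1<\cdots<q$ and names $w_n$ such that $p_{n+1}\Vdash\theta(w_{n+1})\wedge\varphi(w_n,w_{n+1})$. So $q$ forces the conclusion, and (\ref{eq local}) applies again.
\end{proof}

\section{A universe with two stages}\label{sec stages}

Both $V$ and $V^H$ satisfy NID. We now combine them into one interpretation, in which $V$ is the present and $V^H$ is the future. A witness for an existential statement has to be found in $V$, and it must go on working in $V^H$. This is what will rule out some generating sets.

When we say that a formula with parameters in $V$ is forced, the parameters are replaced by their canonical names.

\begin{definition}
For each formula $\varphi$ we define a formula $\varphi^*$ with the same free variables and the parameter $P$:
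$$\begin{array}{r@{\quad\textrm{is}\quad}l}
\varphi^* & \varphi,\textrm{ if }\varphi\textrm{ is atomic or }\bot;\\
(\varphi\wedge\psi)^* & \varphi^*\wedge\psi^*;\\
(\varphi\vee\psi)^* & \varphi^*\vee\psi^*;\\
(\exists x\,\varphi)^* & \exists x\,\varphi^*;\\
(\varphi\to\psi)^* & (\varphi^*\to\psi^*)\textrm{ and ``}\varphi\to\psi\textrm{ is forced''};\\
(\forall x\,\varphi)^* & (\forall x\,\varphi^*)\textrm{ and ``}\forall x\,\varphi\textrm{ is forced''}.
\end{array}$$
\end{definition}

A \emph{$\Sigma$-formula} is one built from bounded formulas by $\wedge$, $\vee$, $\exists$ and bounded quantifiers.

\begin{lemma}\label{lemma star}
For all values of the parameters:
\begin{enumerate}
\item if $\varphi^*$ holds, then $\varphi$ is forced;
\item $(\forall\vec x\,(\varphi\to\psi))^*$ holds if and only if $\forall\vec x\,(\varphi^*\to\psi^*)$ holds and $\forall\vec x\,(\varphi\to\psi)$ is forced;
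\item the operation $^*$ commutes with bounded quantifiers;
\item $\varphi^*\leftrightarrow\varphi$ for every $\Sigma$-formula $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is an immediate induction. Item 2 holds because the instances of a forced universal statement are forced.

The existential case of item 3 is trivial. If $(\forall x\in a)\,\varphi^*$ holds, then $\varphi(\check x)$ is forced for each $x\in a$ by item 1, and hence $(\forall x\in\check a)\,\varphi$ is forced. So the universal case follows from item 2.

Item 4 follows by induction, using item 3. The only implications to be considered are between bounded formulas, and these are forced whenever they are true.
\end{proof}

\begin{lemma}\label{lemma soundness}
If $\varphi$ is derivable from $\gamma_1,\ldots,\gamma_n$ in intuitionistic logic with equality, then $\gamma_1^*\wedge\cdots\wedge\gamma_n^*\to\varphi^*$ holds for all values of the variables.
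\end{lemma}
\begin{proof}
We use induction on a natural deduction. Only the introduction rules for $\to$ and $\forall$ need comment. In each case, the first half of the defining clause comes from the induction hypothesis. For the second half, the assumptions $\gamma_i$ are forced by item 1 of lemma \ref{lemma star}, and hence so is their consequence $\varphi$.
\end{proof}

\begin{proposition}\label{prop model}
If $\sigma$ is a theorem of $\TT+\NID_1$, then $\sigma^*$ holds. One may add RDC to this theory if DC holds, and $\NID_\omega$ if $P$ is locally $\sigma$-directed.
\end{proposition}
\begin{proof}
By lemma \ref{lemma soundness}, it is enough to consider the axioms. We may omit Subset Collection, since it follows from $\NID_1$ and the rest. Write each axiom as $\forall\vec x\,(\alpha\to\beta)$, where $\alpha$ may be trivial. It is forced, by proposition \ref{prop upper}. So, by item 2 of lemma \ref{lemma star}, we only have to derive $\beta^*$ from $\alpha^*$.

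\emph{Extensionality, Pairing, Union, Infinity and Bounded Separation.} These can be written with $\alpha$ bounded and $\beta$ a $\Sigma$-formula. They are true, so item 4 of lemma \ref{lemma star} applies.

\emph{Set Induction} for $\varphi$. From $\alpha^*$ we get $\forall x\,((\forall y\in x)\,\varphi^*(y)\to\varphi^*(x))$, and hence $\forall x\,\varphi^*$. Moreover $\alpha$ is forced, and hence so is $\forall x\,\varphi$. Together these give $\beta^*$.

\emph{Strong Collection, $\mathrm{AC}_\omega$, RRS and RDC.} By lemma \ref{lemma star}, $\alpha^*$ implies the hypothesis of the same scheme for $\theta^*$ and $\varphi^*$. The conclusion $\beta$ is built from $\theta$, $\varphi$ and bounded formulas by $\wedge$, $\exists$ and bounded quantifiers. So $\beta^*$ is equivalent to the conclusion of the scheme for $\theta^*$ and $\varphi^*$. These schemes hold in $V$; for RDC this uses DC.

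\emph{REA, AMC, $\NID_1$ and $\NID_\omega$.} Here $\alpha$ is a $\Sigma$-formula, so $\alpha^*$ means that $\alpha$ is true. The conclusion has the form
$$\exists y\,\big(\delta\wedge\forall\vec z\,(\delta'\to\gamma)\big)$$
with $\delta$ and $\delta'$ bounded and $\gamma$ a $\Sigma$-formula. By lemma \ref{lemma star}, $\beta^*$ asks for a set $y$ for which the formula in brackets is both true and forced. For REA and AMC, such a set is given by lemma \ref{lemma persistence}, since regular sets and the families of lemma \ref{lemma family} exist in $V$. For $\NID_1$ and $\NID_\omega$, it is the set $G$ of proposition \ref{prop generating}.
\end{proof}

\begin{proposition}\label{prop failure}
Let $R$ be $R_{fin}$ or $R_{all}$, and let $\varphi$ say that the support of $R$ is a set. If no subset of $P$ is $R$-closed, then $\varphi^*$ is false.
\end{proposition}
\begin{proof}
The formula $\varphi$ is $\exists y\,\forall s\,(s\in y\leftrightarrow\psi(s))$, where $\psi(s)$ is the $\Sigma$-formula ``some $R$-closed subset contains $s$''. Suppose that $y$ witnesses $\varphi^*$. Then $s\in y$ implies $\psi^*(s)$, and hence $\psi(s)$; so $y=\emptyset$. Also, $\forall s\,(\psi(s)\to s\in\check y)$ is forced. But $\psi(\check 0)$ is forced, by proposition \ref{prop generic}. So $\check 0\in\check\emptyset$ is forced, which is impossible.
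\end{proof}

\section{The separations}\label{sec separation}

\begin{theorem}\label{main theorem}
Assume that ZF is consistent. Then:
\begin{enumerate}
\item $\TT+\NID_1$ does not prove $\NID_f$;
\item $\TT+\mathrm{RDC}$, which proves $\NID_f$, does not prove $\NID_\omega$;
\item $\TT+\mathrm{RDC}+\NID_\omega$ does not prove $\NID$.
\end{enumerate}
More precisely, these theories do not prove that the support is a set for every set of finitary, countable and arbitrary rules, respectively.
\end{theorem}
\begin{proof}
In each case, suppose that the theory proves the statement $\sigma$ about supports. We choose a consistent extension of $\ZFp$ and, in it, a dense order $P$ such that proposition \ref{prop model} gives $\sigma^*$. We then instantiate $\sigma^*$ at a set $R$ of rules of the relevant kind with no closed subset. Being a set of rules of that kind is a $\Sigma$-property. So lemma \ref{lemma star} gives the formula $\varphi^*$ refuted in proposition \ref{prop failure}, a contradiction.

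1. Work in $\ZFp+\neg\mathrm{DC}$, which is consistent by (\ref{eq jensen}). Take $P$ from proposition \ref{prop DC}, and $R=R_{fin}$.

2. Work in ZFC. Let $P$ be the non-negative rationals, and $R=R_{all}$. All premises are countable, and there is no closed subset by lemma \ref{lemma rules}.

3. Work in ZFC. Let $P$ be the non-negative part of an ultrapower of $\mathbb Q$ by a non-principal ultrafilter on $\omega$. It is locally $\sigma$-directed because the ultrapower is $\aleph_1$-saturated. Again take $R=R_{all}$.
\end{proof}

Item 1 proves van den Berg's conjecture. It is sharp with respect to the usual choice principles: $\TT$ contains $\mathrm{AC}_\omega$, whereas $\TT+\mathrm{DC}$ proves RDC and hence $\NID_f$. Item 2 shows that the derivation of $\NID_f$ from RDC cannot be extended to countable premises.

By \cite{hikn}, $\NID_1$ is equivalent to the completeness and cocompleteness of Sambin's category of basic pairs. It also gives coequalizers of set-presented formal spaces \cite{ains,vdb}. Each statement in the next corollary is equivalent to $\NID_f$, the first by \cite{vdb} and the others by \cite{hikn}.

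\begin{corollary}
Assume that ZF is consistent. None of the following statements is provable in $\TT$ from the completeness and cocompleteness of the category of basic pairs:
\begin{enumerate}
\item the set generation axiom;
\item the points of every inductively generated formal topology form a set-generated class;
\item the category of concrete spaces is complete and cocomplete.
\end{enumerate}
\end{corollary}

\begin{remark}
The interpretation does not validate full Separation, as proposition \ref{prop failure} shows. Also, since $\NID_f$ is true at the second stage, it does not validate the negation of $\NID_f$. Whether the theorem can be strengthened in either of these ways is not decided here.
\end{remark}

\end{document}
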